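\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar\rho}

\title[The quasi-potential of the Burgers equation]{A short proof of the
static formula for the quasi-potential of the Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The viscous Burgers equation on $[0,1]$, with Dirichlet data
$0<\rho_0<\rho_1<1$, inherits an action functional from the weakly
asymmetric exclusion process. Bertini, De Sole, Gabrielli, Jona-Lasinio
and Landim proved that its quasi-potential is, up to a constant, the
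minimum of an explicit functional over an auxiliary function. We give a
short proof of their theorem. Instead of keeping the auxiliary function
optimal, we let it evolve by a parabolic equation. One identity then
gives both the upper and the lower bound, directly for weak solutions.
The same argument determines all the optimal paths.
\end{abstract}

\maketitle

\section{Introduction}

The model for our proof is a computation from the finite dimensional
Freidlin--Wentzell theory \cite{FW}. Let $b$ be a vector field on
$\bb R^n$ with a globally attractive equilibrium. The quasi-potential
$V(x)$ is the least action $\frac14\int|\dot X-b(X)|^2dt$ of a path from
the equilibrium to $x$. If $G$ is a smooth solution of the
Hamilton--Jacobi equation $|\nabla G|^2+b\cdot\nabla G=0$, then
\[
\tfrac14\,|\dot X-b(X)|^2\;=\;\tfrac{d}{dt}\,G(X)
+\tfrac14\,|\dot X-b(X)-2\nabla G(X)|^2\;.
\]
Dropping the last square bounds $V$ from below, and following a path on
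which it vanishes bounds $V$ from above. When $V$ has corners, however,
it cannot be the smooth function $G$.

Corners do occur for the action functional of the boundary driven weakly
asymmetric exclusion process \cite{BLM}, whose hydrodynamic equation is
the viscous Burgers equation. For exclusion processes the
quasi-potential is found by optimizing a functional
$\mc G(\rho,\varphi)$ over an auxiliary function $\varphi$. Formulas of
this kind were first derived from the invariant measure, in \cite{DLS}
for the symmetric process and in \cite{ED} for the weakly asymmetric
one. They were recovered from the dynamics in \cite{B02,B03,BGL}, in
regimes where the optimal $\varphi$ is unique. When a strong drift
opposes the reservoirs, uniqueness fails. The formula in this regime is
the main theorem of Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim
\cite{B11}; see also \cite{B10}. We know of no other rigorous proof of
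it. Formal derivations of related formulas by changes of variables are
given in \cite{SS,TKL}, and the inviscid problem is solved in \cite{Ba}.

The proof in \cite{B11} works with solutions $\varphi$ of the
Euler--Lagrange equation of $\mc G(\rho,\cdot)$. That minimizers solve
this equation is shown there by a gradient flow, the strong maximum
principle, and an approximation theorem for tangent functionals. The
upper bound uses the convergence in $C^3$ of classical solutions of the
Burgers equation and the lower semicontinuity of the action. The lower
bound uses a time discretization and the theorem of \cite{BLM} on the
density of smooth paths. A further argument compares finite and infinite
time horizons.

We need none of these steps. The observation is that $\mc G$ itself
solves a Hamilton--Jacobi equation in the pair $(\rho,\varphi)$. One may
therefore start from an \emph{arbitrary} $\varphi$, let it evolve, and
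apply the computation above to $\mc G$. The failure of the
Euler--Lagrange equation only contributes one more square. Its sign is
the right one for the lower bound if $\varphi$ evolves forward in time,
and for the upper bound if $\varphi$ evolves backward. The infimum over
$\varphi$ is taken in the last line. We quote only textbook facts on
Sobolev spaces and on the linear heat equation.

Several ingredients come from earlier work. The integral of the identity
\eqref{key} below is computed in \cite[Proposition~4.1 and
Theorem~7.3]{B11}, along the lines of \cite{B02,BGL}, and is applied
there to critical points. The evolution equations we use appear in
\cite[Sections~3 and~5]{B11}, as do the energy estimate and the linear
interpolation of our Section~\ref{s:qp}. Testing the action with a
regularized entropy is a standard device, see \cite{BLM}. Our
contribution is to use the identity and the equations away from the
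critical points.

The proof occupies Sections~\ref{s:ham}--\ref{s:qp}.
Section~\ref{s:opt}, which is not needed for it, shows that there are no
optimal paths besides those constructed in \cite{B11}, a point left open
there. It also gives a brief proof of the non-uniqueness theorem of
\cite{B11}.

\section{Notation and results}

\subsection*{Viscous Burgers equation}
Fix $0<\rho_0<\rho_1<1$ and $\eps>0$. The function $\sigma(r)=r(1-r)$ is
both the flux and the mobility, and the equation is
\begin{equation}\label{burgers}
u_t+\sigma(u)_x=\eps u_{xx}\;,\qquad u(t,0)=\rho_0\;,\quad
u(t,1)=\rho_1\;.
\end{equation}
A profile $\rho$ with these boundary values is stationary when
$\sigma(\rho)-\eps\rho_x$ is a constant $J$. It is then increasing, and
$J<\min_{[\rho_0,\rho_1]}\sigma$ is determined by
$\int_{\rho_0}^{\rho_1}\eps\,[\sigma(r)-J]^{-1}dr=1$. Hence there is
exactly one stationary profile, which we call $\rb$.

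\subsection*{The action functional}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the inner
product and the norm of $L^2(0,1)$, and $H^1$, $H^1_0$, $H^2$ for the
Sobolev spaces on $(0,1)$. Given a time interval $[a,b]$, the symbol
$\iint$ denotes the integral over $[a,b]\times[0,1]$.

Let $M=\{\rho\in L^\infty(0,1):0\le\rho\le1\}$, with the weak* topology.
For $u\in C([a,b];M)$ and a smooth function $H$ vanishing on the
boundary of $[a,b]\times[0,1]$, set
\[
L_u(H)=-\iint\big[uH_t+\sigma(u)H_x+\eps uH_{xx}\big]
+\eps\int_a^b\big[\rho_1H_x(t,1)-\rho_0H_x(t,0)\big]\,dt\;.
\]
If the distributional derivative $u_x$ is square integrable, the action
of $u$ is
\[
I_{[a,b]}(u)=\sup_H\Big\{L_u(H)-\eps\iint\sigma(u)H_x^2\Big\}\;.
\]
Otherwise $I_{[a,b]}(u)=+\infty$.

\subsection*{The quasi-potential}
Let $\mc U$ be the set of $u\in C((-\infty,0];M)$ such that
$u(t)\to\rb$ in $M$ as $t\to-\infty$, and let
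$I(u)=\lim_{T\to\infty}I_{[-T,0]}(u)$. The two versions of the
quasi-potential are
\begin{align}
V(\rho)&=\inf\big\{I_{[-T,0]}(u):\ T>0,\ u(-T)=\rb,\ u(0)=\rho\big\}\;,
\notag\\
\widehat V(\rho)&=\inf\big\{I(u):\ u\in\mc U,\ u(0)=\rho\big\}\;.
\label{qp}
\end{align}

\subsection*{Characterization of the quasi-potential}
Let $s(r)=r\log r+(1-r)\log(1-r)$ on $[0,1]$, so that $s''=1/\sigma$.
Set $\varphi_i=s'(\rho_i)$ and $\eps_0=1/(\varphi_1-\varphi_0)$. For
$\eps<\eps_0$ the set
\[
\mc F=\big\{\varphi\in H^1:\ \varphi(0)=\varphi_0,\
\varphi(1)=\varphi_1,\ 0\le\eps\varphi_x\le1\big\}
\]
is not empty. On $M\times\mc F$ define the bounded functional
\[
\mc G(\rho,\varphi)=\int_0^1\big[s(\rho)+s(\eps\varphi_x)
+(1-\rho)\varphi-\log(1+e^\varphi)\big]\,dx\;,
\]
and put
\[
S^o(\rho)=\inf_{\varphi\in\mc F}\mc G(\rho,\varphi)\;,\qquad
S(\rho)=S^o(\rho)-S^o(\rb)\;.
\]
In \cite{B11} the infimum runs over a larger set of increasing
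functions, with $\mc G=+\infty$ outside our $\mc F$, so the functional
$S$ is the same. The main theorem is \cite[Theorem~2.3]{B11}.

\begin{theorem}\label{t:main}
For all $0<\rho_0<\rho_1<1$ and $0<\eps<\eps_0$, the functionals $V$,
$\widehat V$ and $S$ coincide on $M$.
\end{theorem}

\subsection*{Optimal paths}
Given a function $\psi$, which may depend on time, we always write
\[
w=\eps\psi_x\;,\qquad F=\frac{e^\psi}{1+e^\psi}\;.
\]
For $(\rho,\varphi)\in M\times\mc F$, consider the system
\begin{equation}\label{back}
\begin{cases}
-\eps\psi_t=\eps w_x+\sigma(w)(2F-1)\;,&\psi(0,\cdot)=\varphi\;,\\
-u_t=\big[\eps u_x+\sigma(u)(1-2w)\big]_x\;,&u(0,\cdot)=\rho\;,
\end{cases}
\end{equation}
for $t\le0$, with boundary values $\varphi_0,\varphi_1$ for $\psi$ and
$\rho_0,\rho_1$ for $u$. By Lemma~\ref{l:pde} below it has a unique
solution. We denote its component $u$ by $u^{\rho,\varphi}$. Let
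$\ms F(\rho)$ be the set of minimizers of $\mc G(\rho,\cdot)$.

\begin{theorem}\label{t:opt}
Let $0<\eps<\eps_0$ and $\rho\in M$. Then
$\varphi\mapsto u^{\rho,\varphi}$ is a bijection from $\ms F(\rho)$ onto
the set of minimizers of \eqref{qp}.
\end{theorem}

The new part is surjectivity, for which \cite{B11} gives a heuristic
argument. Its inviscid analogue is proved in \cite{Ba}. The last
statement is \cite[Theorem~2.5]{B11}, with a different family of
profiles.

\begin{theorem}\label{t:non}
Fix $\rho_0<\rho_1$. For every small enough $\eps$ there is
$\alpha\in[0,1]$ such that $\ms F(\mathbf 1_{[0,\alpha]})$ has at least
two elements.
\end{theorem}

\section{Hamiltonian picture}\label{s:ham}

To a density $u$ and a function $\psi$ we associate
\begin{equation}\label{PQ}
P=\eps u_x-\sigma(u)\,w\;,\qquad Q=\eps w_x+\sigma(w)\,(u+F-1)\;.
\end{equation}
All the algebra of the proof is contained in the following identity.

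\begin{lemma}\label{l:key}
If $u\in\rb+H^1_0$ and $\psi\in\mc F\cap H^2$, then
\begin{equation}\label{key}
(1-w)P-(u-F)Q=\eps\big[(1-w)(u-F)\big]_x\;.
\end{equation}
In particular, the left hand side has zero integral over $[0,1]$.
\end{lemma}

\begin{proof}
Since $(u-F)(u+F-1)=\sigma(F)-\sigma(u)$, the left hand side equals
\[
\eps(1-w)u_x-\eps(u-F)w_x-\sigma(w)\sigma(F)\;.
\]
So does the right hand side, because $\eps F_x=\sigma(F)w$. Finally,
$u=F$ at both endpoints.
\end{proof}

When $u$ and $\psi$ depend on time and $u_t+j_x=0$, we also set
\begin{equation}\label{AB}
A=j-\sigma(u)(1-w)\;,\qquad B=\eps\psi_t-\sigma(w)(u-F)\;.
\end{equation}
The excess of $j$ over the current of the Burgers equation is then
\begin{equation}\label{g}
g:=j+\eps u_x-\sigma(u)=A+P\;.
\end{equation}

The rest of this section is informal and serves only as a guide. The
derivatives of $\mc G$ satisfy
$\eps(\delta\mc G/\delta u)_x=P/\sigma(u)$ and
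$\delta\mc G/\delta\psi=-Q/\sigma(w)$, so $Q=0$ is the Euler--Lagrange
equation. In terms of the Hamiltonian
$\bb H(u,h)=\langle\eps\sigma(u)h_x+\sigma(u)-\eps u_x,h_x\rangle$,
Lemma~\ref{l:key} is the Hamilton--Jacobi equation
\[
\bb H\Big(u,\frac{\delta\mc G}{\delta u}\Big)
+\frac1\eps\Big\langle\sigma(w)(u-F),
\frac{\delta\mc G}{\delta\psi}\Big\rangle=0\;.
\]
Equivalently, along any path,
\begin{equation}\label{formal}
\eps\,\frac{d}{dt}\,\mc G(u,\psi)
=\int_0^1\Big[\frac{AP}{\sigma(u)}-\frac{BQ}{\sigma(w)}\Big]\,dx\;.
\end{equation}
For the best choice of $j$ the action is
$\frac1{4\eps}\iint(A+P)^2/\sigma(u)$, and $4AP\le(A+P)^2$ with equality
when $A=P$. Thus the action is at least the increment of $\mc G$ if
$B=Q$. It is at most that increment if $A=P$ and $B=-Q$, which is the
system \eqref{back}.

\section{The balance law}\label{s:bal}

In this section we prove these two consequences of \eqref{formal}. We
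quote three standard facts, in which $X$ is $H^1_0$ or $H^1$ and
$X\subset L^2\subset X'$.
\begin{itemize}
\item[(F1)] If $z\in L^2(a,b;X)$ and $z_t\in L^2(a,b;X')$, then
$z\in C([a,b];L^2)$ and $\frac d{dt}|z|_2^2=2\langle z_t,z\rangle$
\cite[Section~III.1]{Sh}.
\item[(F2)] For $z_0\in L^2$ and $N\in L^2(a,b;L^2)$ there is a unique
such $z$ with $z(a)=z_0$ and
$\langle z_t,h\rangle+\langle\eps z_x+N,h_x\rangle=0$ for all $h\in X$
and a.e.\ $t$. This is Lions' theorem \cite[Theorem~10.9]{Br}.
\item[(F3)] The derivative of a function in $H^1$ vanishes a.e.\ on each
of its level sets \cite[Lemma~7.7]{GT}.
\end{itemize}

\subsection*{Paths of finite action}
Call $u\in C([a,b];M)$ a \emph{regular path} if
$u-\rb\in L^2(a,b;H^1_0)$ and $u_t+j_x=0$ in distributions for some
square integrable $j$, called a \emph{current} of $u$. By (F1), regular
paths are continuous in $L^2$. With $g$ as in \eqref{g}, let
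\[
\mc J_u(H)=\iint\big[gH_x-\eps\sigma(u)H_x^2\big]\;,
\qquad H\in L^2(a,b;H^1_0)\;.
\]
We use the convention $0/0=0$.

\begin{lemma}\label{l:act}
Every path of finite action is regular. For a regular path and any of
its currents,
\begin{equation}\label{act}
I_{[a,b]}(u)=\sup_{H\in L^2(a,b;H^1_0)}\mc J_u(H)
\;\le\;\frac1{4\eps}\iint\frac{g^2}{\sigma(u)}\;.
\end{equation}
\end{lemma}

\begin{proof}
If $u_x$ is square integrable, an integration by parts gives
\begin{align*}
L_u(H)={}&\iint\big[-uH_t+(\eps u_x-\sigma(u))H_x\big]\\
&+\eps\int_a^b\big[(\rho_1-u(t,1))H_x(t,1)
-(\rho_0-u(t,0))H_x(t,0)\big]\,dt\;.
\end{align*}
If the action is finite, scaling $H$ shows that
$L_u(H)^2\le C\iint H_x^2$. Take $H=\chi(t)\,x(1-x)^n$ with
$\chi\in C_c^\infty(a,b)$. As $n\to\infty$, both $H_t$ and $H_x$ tend to
$0$ in $L^2$, while $H_x(t,0)=\chi(t)$ and $H_x(t,1)=0$. Hence
$u(t,0)=\rho_0$ for a.e.\ $t$, and likewise $u(t,1)=\rho_1$. It follows
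that $(\iint uH_t)^2\le C'\iint H_x^2$, and the Riesz theorem provides a
current.

For a regular path the formula above reads $L_u(H)=\iint gH_x$. The
equality in \eqref{act} follows by density, and the inequality by
maximizing the integrand pointwise.
\end{proof}

Two regular paths on adjacent intervals which agree at the common time
form a regular path, and by \eqref{act} their actions add. The constant
path $\rb$ has zero action. Therefore $\widehat V\le V$.

\subsection*{Two parabolic equations}
Call $\psi$ an \emph{auxiliary path} if it belongs to $C([a,b];H^1)$,
takes values in $\mc F$, and $\psi_t$, $\psi_{xx}$ are square
integrable.

\begin{lemma}\label{l:pde}
Let $\beta=\beta(t,x)$ be bounded and measurable.
\begin{itemize}
\item[(i)] For each initial value in $M$ there is a unique regular path
which solves $u_t=[\eps u_x+\sigma(u)\beta]_x$.
\item[(ii)] For each initial value in $\mc F$ there is a unique
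auxiliary path which solves $\eps\psi_t=\eps w_x+\sigma(w)\beta$. The
same holds with $2F-1$ in place of $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Redefine $\sigma$ to be zero outside $[0,1]$, set $N(z)=\sigma(z)\beta$,
and consider
\begin{equation}\label{weak}
\langle z_t,h\rangle+\langle\eps z_x+N(z),h_x\rangle=0\;,\qquad
h\in X\;.
\end{equation}
In (i) we take $X=H^1_0$ and $z=u\in\rb+X$. In (ii) we take $X=H^1$,
$z=w$, and $\psi=\varphi_0+\eps^{-1}\int_0^xw$. In all cases, including
$\beta=2F-1=\tanh(\psi/2)$, the map $N:L^2\to L^2$ is bounded and
Lipschitz, uniformly in $t$.

For $y\in C([a,b];L^2)$, let $\Gamma y$ be the solution given by (F2)
when $N(z)$ is replaced by $N(y)$. By (F1),
$|\Gamma y(t)-\Gamma\tilde y(t)|_2^2\le C\int_a^t|y-\tilde y|_2^2$. Thus
a power of $\Gamma$ is a contraction, and \eqref{weak} has a unique
solution.

Let $\Phi\in C^2(\bb R)$ be convex, zero on $[0,1]$ and positive
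elsewhere, with $\Phi''$ bounded. Then $\Phi'(z)\in X$ and
$\Phi''(z)N(z)=0$. The chain rule, justified by mollifying $z$ in time,
gives $\frac d{dt}\int_0^1\Phi(z)=-\eps\int_0^1\Phi''(z)z_x^2\le0$.
Hence $0\le z\le1$, which proves (i).

In (ii), the choice $h=1$ gives $\psi(t,1)=\varphi_1$, so
$\psi(t)\in\mc F$. For a path in $\mc F$ and $h\in H^1$ we have
$\frac d{dt}\langle w,h\rangle=-\eps\frac d{dt}\langle\psi,h_x\rangle$.
Therefore \eqref{weak} is equivalent to $\eps\psi_t=\eps w_x+N(w)$.
\end{proof}

\subsection*{The increment of $\mc G$}
Let $u$ be a regular path on $[a,b]$ with current $j$, and let $\psi$ be
an auxiliary path. Recall \eqref{PQ} and \eqref{AB}. By (F3), $P=0$
a.e.\ on $\{\sigma(u)=0\}$ and $Q=0$ a.e.\ on $\{\sigma(w)=0\}$. Set
$\Delta\mc G=\mc G(u(b),\psi(b))-\mc G(u(a),\psi(a))$ and
\[
\mc D_P=\frac1\eps\iint\frac{P^2}{\sigma(u)}\;,\qquad
\mc D_Q=\frac1\eps\iint\frac{Q^2}{\sigma(w)}\;.
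\]

\begin{proposition}\label{p:bal}
The following statements hold.
\begin{itemize}
\item[(i)] If $A=P$ and $B=-Q$, then $\mc D_P+\mc D_Q\le\Delta\mc G$.
\item[(ii)] If $B=Q$, then $\Delta\mc G+\mc D_Q\le I_{[a,b]}(u)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $0<\delta<\min_i\sigma(\rho_i)$, let $s_\delta\in C^2([0,1])$ agree
with $s$ on $\{\sigma\ge\delta\}$ and satisfy
$s_\delta''=1/\max\{\sigma,\delta\}$. Then $s_\delta\to s$ uniformly as
$\delta\downarrow0$. Let $\mc G_\delta$ be $\mc G$ with $s_\delta$ in
place of $s$. The function $H^\delta=s_\delta'(u)-\psi$ belongs to
$L^2(a,b;H^1_0)$. Put
\[
p_\delta=\eps H^\delta_x=\eps s_\delta''(u)u_x-w\;,\qquad
q_\delta=\eps s_\delta''(w)w_x+u+F-1\;.
\]
If the paths are smooth in time, then
\[
\frac d{dt}\,\mc G_\delta(u,\psi)=\int_0^1\big[-H^\delta j_x
+\eps s_\delta'(w)\psi_{tx}+(1-u-F)\psi_t\big]\,dx\;.
\]
Since $H^\delta$ and $\psi_t$ vanish at $x=0,1$, integration by parts
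yields
\begin{equation}\label{chain}
\eps\,\Delta\mc G_\delta
=\iint\big[j\,p_\delta-\eps\psi_t\,q_\delta\big]\;.
\end{equation}
In general we mollify $u,j,\psi$ in time, which preserves the bounds,
the boundary values and the relation $u_t+j_x=0$. As $s_\delta''$ is
bounded and continuous, the four factors on the right of \eqref{chain}
converge in $L^2$. As $u$ and $w$ are continuous in $L^2$, we obtain
\eqref{chain} on compact subintervals of $(a,b)$, and then on $[a,b]$.

Now let $\delta\downarrow0$. The remainder
\[
r_\delta:=P-\sigma(u)p_\delta=\eps\,\big(1-\sigma(u)/\delta\big)^+u_x
\]
tends to $0$ in $L^2$, by (F3) and dominated convergence. It has the
sign of $u_x$, and $|w|\le1$, so $r_\delta p_\delta\ge-|r_\delta|$. That
is,
\begin{equation}\label{sign}
Pp_\delta\ge\sigma(u)p_\delta^2-|r_\delta|\;.
\end{equation}
The same argument applies to $Q-\sigma(w)q_\delta$, because
$|u+F-1|\le1$. By Fatou's lemma,
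\begin{equation}\label{fatou}
\liminf_{\delta\downarrow0}\iint Pp_\delta\ge\eps\mc D_P\;,\qquad
\liminf_{\delta\downarrow0}\iint Qq_\delta\ge\eps\mc D_Q\;.
\end{equation}
Since $\sigma(u)p_\delta\to P$ and $\sigma(w)q_\delta\to Q$ in $L^2$,
Lemma~\ref{l:key} shows that
\[
\iint\big[(1-w)\sigma(u)p_\delta-(u-F)\sigma(w)q_\delta\big]
\longrightarrow0\;.
\]
Subtracting this integral from \eqref{chain} gives the rigorous form of
\eqref{formal}:
\begin{equation}\label{bal}
\eps\,\Delta\mc G=\lim_{\delta\downarrow0}
\iint\big[Ap_\delta-Bq_\delta\big]\;.
\end{equation}

Statement (i) follows from \eqref{fatou} and \eqref{bal}. For (ii), by
\eqref{g} and \eqref{sign},
\[
\eps\mc J_u(H^\delta)=\iint\big[(A+P)p_\delta-\sigma(u)p_\delta^2\big]
\ge\iint\big[Ap_\delta-|r_\delta|\big]\;.
\]
If $B=Q$, then \eqref{act}, \eqref{bal} and \eqref{fatou} give
\begin{equation}\label{low}
I_{[a,b]}(u)\ge\liminf_{\delta\downarrow0}\mc J_u(H^\delta)
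\ge\Delta\mc G+\mc D_Q\;,
\end{equation}
as claimed.
\end{proof}

\section{The quasi-potential}\label{s:qp}

We already know that $\widehat V\le V$. It remains to prove $V\le S$ and
$S\le\widehat V$.

\subsection*{Upper bound}
The next lemma replaces the analysis of the long time behavior of
\eqref{back}.

\begin{lemma}\label{l:stat}
Let $u^n\in M\cap(\rb+H^1_0)$ and $\psi^n\in\mc F\cap H^2$. If the
corresponding $P^n$ and $Q^n$ tend to $0$ in $L^2$, then $u^n\to\rb$ in
$H^1$.
\end{lemma}

\begin{proof}
By \eqref{PQ}, $(u^n,w^n)$ is bounded in $H^1$, so every subsequence has
a further subsequence which converges uniformly. By \eqref{PQ} again it
converges in $H^1$, and the limit satisfies $P=Q=0$. Then $u$ and $F$
both solve $\eps z_x=\sigma(z)w$ with $z(0)=\rho_0$, so $u=F$. It
follows that
\[
\eps\big[\sigma(u)-\eps u_x\big]_x=\eps\big[\sigma(u)(1-w)\big]_x
=-\sigma(u)\,Q=0\;.
\]
Thus $u$ is stationary, that is, $u=\rb$.
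\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: the bound $V\le S$]
Fix $\rho\in M$ and any $\varphi\in\mc F$. After reversing time, solve
\eqref{back} on $(-\infty,0]$ by Lemma~\ref{l:pde}, first for $\psi$ and
then for $u$. With the current $j=\eps u_x+\sigma(u)(1-2w)$ we have
$A=P$, $B=-Q$ and $g=2P$.

Since $\mc G$ is bounded, Proposition~\ref{p:bal}(i) shows that
$|P|_2^2+|Q|_2^2$ is integrable on $(-\infty,0]$. By Lemma~\ref{l:stat}
there are times $t_n\to-\infty$ such that $y^n:=u(t_n)-\rb\to0$ in
$H^1_0$. In particular,
\[
\mc G(u(t_n),\psi(t_n))=\mc G(\rb,\psi(t_n))+o(1)\ge S^o(\rb)+o(1)\;.
\]
Apply Proposition~\ref{p:bal}(i) on $[t_n,0]$ and let $n\to\infty$. With
$\mc D_P$ and $\mc D_Q$ computed on $(-\infty,0]$, we get
\begin{equation}\label{up}
\mc D_P+\mc D_Q\le\mc G(\rho,\varphi)-S^o(\rb)\;.
\end{equation}

On $[t_n-1,t_n]$, join $\rb$ to $u(t_n)$ by the segment
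$v(t)=\rb+(t-t_n+1)y^n$, with current
$\sigma(\rb)-\eps\rb_x-\int_0^xy^n$. Its excess current
\[
g=\sigma(\rb)-\sigma(v)+\eps(v-\rb)_x-\int_0^xy^n
\]
tends to $0$ in $L^2$, and $\sigma(v)$ is bounded away from $0$ for
large $n$. By \eqref{act}, the path which follows $v$ and then $u$ has
action at most $o(1)+\mc D_P$. Hence
$V(\rho)\le\mc G(\rho,\varphi)-S^o(\rb)$. Take the infimum over
$\varphi$.
\end{proof}

\subsection*{Lower bound}
Here the path $u$ is given, and $\psi$ evolves forward in time by
\begin{equation}\label{forw}
\eps\psi_t=\eps w_x+\sigma(w)(2u-1)\;.
\end{equation}
This is the equation $B=Q$.

\begin{proof}[Proof of Theorem~\ref{t:main}: the bound $S\le\widehat V$]
Let $u\in\mc U$ satisfy $u(0)=\rho$ and $I(u)<\infty$, and fix any
$\varphi\in\mc F$. By Lemma~\ref{l:act}, $u$ is regular on each interval
$[-T,0]$. Solve \eqref{forw} on this interval with $\psi(-T)=\varphi$,
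using Lemma~\ref{l:pde}. Proposition~\ref{p:bal}(ii) gives
\begin{equation}\label{lowT}
I(u)\ge S^o(\rho)-\mc G(u(-T),\varphi)\;.
\end{equation}

To let $T\to\infty$ we need strong convergence along a sequence. Take
$H=u-\rb$ in \eqref{act}. By (F1),
$\iint jH_x=\frac12|H(0)|_2^2-\frac12|H(-T)|_2^2\ge-\frac12$. Since
$\sigma\le\frac14$,
\[
I(u)+\frac12\ge\iint\Big[\frac{3\eps}4H_x^2
+\big(\eps\rb_x-\sigma(u)\big)H_x\Big]
\ge\frac\eps2\int_{-T}^0|H_x|_2^2\,dt-CT\;,
\]
with $C$ independent of $T$. So there are $T_n\to\infty$ such that
$u(-T_n)$ is bounded in $H^1$. Since $u(-T_n)\to\rb$ in $M$, the
convergence is uniform. Now \eqref{lowT} yields
$I(u)\ge S^o(\rho)-\mc G(\rb,\varphi)$, and optimizing over $\varphi$
gives $I(u)\ge S(\rho)$.
\end{proof}

\section{Optimal paths}\label{s:opt}

The set $\mc F$ is compact for uniform convergence, and
$\mc G(\rho,\cdot)$ is lower semicontinuous on it because $s$ is convex.
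In particular $\ms F(\rho)$ is not empty.

\subsection*{The cases of equality}
The optimal paths are found by asking when nothing is lost in
\eqref{low} and \eqref{up}.

\begin{proof}[Proof of Theorem~\ref{t:opt}]
\emph{Optimality.} Let $\varphi\in\ms F(\rho)$ and
$u=u^{\rho,\varphi}$. We first check that $u\in\mc U$. Let
$\tau_n\to-\infty$. Since $|P|_2^2+|Q|_2^2$ is integrable,
Lemma~\ref{l:stat} provides $t_n$ with $t_n-\tau_n\to0$ and
$u(t_n)\to\rb$. As $|j|\le|P|+1$, for $h\in H^1_0$ we have
\[
\langle u(\tau_n)-u(t_n),h\rangle
=\int_{t_n}^{\tau_n}\langle j,h_x\rangle\,dt\longrightarrow0\;.
\]
Thus $u\in\mc U$. By Theorem~\ref{t:main}, \eqref{act} and \eqref{up},
$S(\rho)\le I(u)\le\mc D_P\le S(\rho)-\mc D_Q$. Hence $u$ is optimal and
$Q=0$.

\emph{Injectivity.} Suppose that $\varphi,\tilde\varphi\in\ms F(\rho)$
produce the same path $u$ on some interval $[-T,0]$. By \eqref{back},
$\sigma(u)(w-\tilde w)$ does not depend on $x$. Since $w-\tilde w$ has
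zero mean, $\int_0^1\sigma(u)(w-\tilde w)^2dx=0$. For a.e.\ $t$ these
functions are continuous in $x$ and $\sigma(u(t,0))>0$, so
$(\psi,w)=(\tilde\psi,\tilde w)$ at $x=0$. Both pairs solve the ordinary
differential system $\eps\psi_x=w$, $Q=0$, so they coincide on $[0,1]$.
Letting $t\uparrow0$ gives $\varphi=\tilde\varphi$.

\emph{Surjectivity.} Let $u$ minimize \eqref{qp} and fix $T>0$. By
Theorem~\ref{t:main} the action of $u$ before time $-T$ is at least
$S(u(-T))$. Solve \eqref{forw} on $[-T,0]$ with
$\psi(-T)\in\ms F(u(-T))$. Then
\[
I_{[-T,0]}(u)\le S^o(\rho)-S^o(u(-T))\le\Delta\mc G\;.
\]
Hence equality holds here and in \eqref{low}. This means that
$\psi(0)\in\ms F(\rho)$, that $Q=0$, and that
$\mc J_u(H^\delta)\to\sup\mc J_u$. In particular $B=-Q$, which is the
first equation in \eqref{back}. Moreover, for $K\in L^2(-T,0;H^1_0)$,
\[
0\ge\lim_{\delta\downarrow0}
\big[\mc J_u(H^\delta+K)-\mc J_u(H^\delta)\big]
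=\iint\big[(A-P)K_x-\eps\sigma(u)K_x^2\big]\;.
\]
Scaling $K$ gives $(A-P)_x=0$, which is the second equation in
\eqref{back}. By uniqueness, $u=u^{\rho,\psi(0)}$ on $[-T,0]$. By the
previous step, $\psi(0)$ does not depend on $T$.
\end{proof}

These are the paths constructed in \cite{B11}. Indeed, the first
equation in \eqref{back} says that $F(-t)$ solves \eqref{burgers}. Since
$w$ has mean $\eps/\eps_0\in(0,1)$, the differential equation $Q=0$
forces $0<w<1$, and it then reads $u=1-F-\eps w_x/\sigma(w)$.

\subsection*{Non uniqueness}
As in \cite{B11}, we argue by continuity along a one parameter family of
profiles. For indicator functions the required estimate is explicit.

\begin{proof}[Proof of Theorem~\ref{t:non}]
Let $\rho^\alpha=\mathbf 1_{[0,\alpha]}$ and
$k_\alpha(r)=\alpha\log(1-r)+(1-\alpha)\log r$. For $\psi\in\mc F$,
Jensen's inequality and the monotonicity of $F$ give
\[
\mc G(\rho^\alpha,\psi)=\int_0^1s(w)+\int_0^\alpha\log(1-F)
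+\int_\alpha^1\log F\;\ge\;s(\eps/\eps_0)+k_\alpha(F(\alpha))\;.
\]
For $i=0,1$, some element of $\mc F$ equals $\varphi_i$ outside an
interval of length $\eps/\eps_0$. Hence
$S^o(\rho^\alpha)\le\min_ik_\alpha(\rho_i)+C\eps$, where $C$ depends
only on $\rho_0,\rho_1$. Let $m=(\rho_0+\rho_1)/2$. Since
$k_\alpha''\le-1$, we have
$k_\alpha(m)\ge\min_ik_\alpha(\rho_i)+(\rho_1-\rho_0)^2/8$. Therefore,
for $\eps$ small and every $\alpha$, no element of $\ms F(\rho^\alpha)$
has $F(\alpha)=m$.

Let $E_-$, respectively $E_+$, be the set of $\alpha$ for which some
element of $\ms F(\rho^\alpha)$ has $F(\alpha)\le m$, respectively
$F(\alpha)\ge m$. These sets are closed, because $\mc F$ is compact and
$\mc G(\rho^\alpha,\psi)$ is lower semicontinuous in $\psi$ and
uniformly Lipschitz in $\alpha$. They cover $[0,1]$, with $0\in E_-$ and
$1\in E_+$, so they have a common point $\alpha$. For this $\alpha$ one
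minimizer has $F(\alpha)<m$ and another has $F(\alpha)>m$.
\end{proof}

\end{document}
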